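\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Condition}{Condition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Algorithm}{Algorithm}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\intercal}

\title{Causal Invariance Learning under General Interventions\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The direct causes of an outcome can be identified from heterogeneous environments by searching for a prediction model that is invariant across them. This search is NP-hard in general. Known efficient methods either restrict the form of the interventions, typically to additive noise, or rely on low-dimensional structure. We show that the form of the interventions can be left unrestricted if the changes upstream and downstream of the outcome are \emph{decoupled}. Our method, instrument closure, starts from one covariate and repeatedly derives new valid instruments from those already found. We prove three results. (i) In linear models with $p$ covariates, the method recovers the causal outcome model in polynomial time and at the least squares rate, under the identification condition used by exhaustive search and without faithfulness or sparsity. Decoupling holds for $p+2$ generic environments when the upstream and downstream mechanisms depend analytically on separate parameters. It also holds for any number of environments that each change one side only, and for independently drawn mechanisms. (ii) Without decoupling, the problem is NP-hard even for two environments related by an additive intervention. This yields a dichotomy for experimental designs. (iii) In nonparametric models, the same principle reduces invariance learning to polynomially many regressions.
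\end{abstract}

\section{Introduction}

A regression fitted in one population does not reveal which covariates cause an outcome, since the consequences of the outcome also predict it. Data from several environments can separate the two. If the outcome is not intervened upon, its relation to its direct causes is the same everywhere, while other predictive relations usually change \citep{peters2016}. The following example will accompany the paper.

\begin{Example}\label{eg}
A retailer records advertising $X_1$, store visits $X_2$, sales $Y$ and online reviews $X_3$ in several markets. In market $e$,
\[
X_1=\varepsilon_1,\qquad X_2=\theta_eX_1+\varepsilon_2,\qquad Y=X_1+X_2+\varepsilon,\qquad X_3=\phi_eY+\varepsilon_3,
\]
with independent standard normal noises. The markets differ in the effectiveness $\theta_e$ of advertising and in the review rate $\phi_e$. The retailer knows neither the graph nor what changes.
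\end{Example}

These markets differ in their coefficients, so methods for additive interventions do not apply. They have a different kind of structure: the causes and the consequences of $Y$ are governed by separate parameters, and any value of $\theta$ could occur with any value of $\phi$. This property is called \emph{variation independence}. We show that it makes invariance learning tractable.

\subsection{Problem Formulations and Gaps}

We observe covariates $X^e\in\Rb^p$ and an outcome $Y^e$ in each environment $e$. The goal is the causal outcome model $\beta^*$, that is, the coefficients of the direct causes. The methods of \citet{peters2016} and \citet{fan2024} allow arbitrary interventions on the covariates, but examine all $2^p$ subsets. \citet{gu2025limits} proved that the underlying problem is NP-hard, and that it stays hard when $\beta^*$ is identifiable.

Causal Dantzig \citep{rothenhausler2019} and NegDRO \citep{wang2024} avoid enumeration. Their guarantees require a linear system whose coefficients never change, with interventions that only add noise. The covariance between the outcome noise and every covariate is then constant across environments. This already fails in Example \ref{eg}, where $\Eb[\varepsilon X_3]=\phi_e$. Two questions remain.
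\begin{enumerate}
\item[\textit{(Q1)}] \textbf{Source of Hardness:} \textit{Which feature of the environments makes $\beta^*$ hard to compute?}
\item[\textit{(Q2)}] \textbf{General Interventions:} \textit{When whole mechanisms change, can $\beta^*$ be computed in polynomial time under the same identification condition as exhaustive search?}
\end{enumerate}
Versions of \textit{(Q2)} are posed by \citet{nguyen2024} and \citet{gu2025limits}, and \citet{wang2024} point to nonlinear models as the next goal.

\subsection{Results and Contributions}

The covariates split into two unknown groups. The upstream group contains the causes of $Y$, and the downstream group contains the variables that would bias a regression. A \emph{hybrid} environment takes its upstream distribution from one environment and its downstream mechanism from a reference. We call the environments decoupled if the relevant moments of these hybrids are affine combinations, possibly with negative weights, of the observed moments. Neither the groups nor the weights need to be known.

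Under decoupling, linear algebra produces valid rules of the form ``if $X_k$ and $X_l$ are upstream, then so is $X_i$''. We show that any set of upstream variables to which these rules add nothing is invariant. Forward chaining from each single covariate therefore replaces the search over subsets. Our contributions are the following.
\begin{enumerate}
\item We recover $\beta^*$ from the second moments of $m$ decoupled environments in $\mathcal O(mp^3+p^4)$ operations, under the identification condition of \citet{fan2024}. From samples, we attain the least squares rate (Theorems \ref{thm:main} and \ref{thm:sample}). The method also works under the identification conditions of \citet{peters2016} and \citet{wang2024}, the latter with hidden confounding (Theorem \ref{thm:conf}).
\item We prove that variation independence implies decoupling for $p+2$ generic environments. The upstream and downstream parameters may be strongly dependent, as long as they have a joint density. Two other broad classes of designs are decoupled as well (Theorem \ref{thm:when}).
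\item We prove that coupled environments are NP-hard even in the additive regime (Theorem \ref{thm:hard}). For designs specified by which pairs of environments share one side, the problem is polynomial if the design is connected and hard otherwise (Corollary \ref{cor}).
\item For nonparametric mechanisms, we reduce invariance learning to polynomially many regressions of inverse polynomial accuracy (Theorem \ref{thm:np}).
\end{enumerate}

\subsection{Related Literature}

\paragraph{Computation of Invariant Models.} \citet{gu2025limits} score each covariate through the subsets of size at most $k$ that contain it, at a cost exponential in $k$. We borrow their idea of certifying one covariate at a time, and construct the certifying set directly, whatever its size. The methods of \citet{mogensen2022} and \citet{nguyen2024} and the mixed-integer programs of \citet{zhang2026} reduce the search, but have no general guarantee of recovery in polynomial time. \citet{zhou2026} prove a conditional lower bound for invariant subspaces, and list tractable cases in which the law of the invariant features does not change.

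\paragraph{Independent Changes of Mechanisms.} Variation-free parameters go back at least to the theory of exogeneity \citep{engle1983}. Statistical independence of mechanism changes is used to orient edges by \citet{ghassami2018} and \citet{huang2020}. \citet{guo2023} recover the whole graph by conditional independence tests, assuming faithfulness and independence of all mechanisms. This is the closest precedent for our independent case. We need independence only between two blocks, and our main result needs no statistical independence at all.

\paragraph{Negative Weights and Instruments.} Signed combinations of environments are central to risk extrapolation \citep{krueger2021} and NegDRO \citep{wang2024}, where they enforce equal risks. We use them to cancel downstream changes. Projection onto an instrumented subspace appears in \citet{ailer2023}, and our closure step is forward chaining for Horn clauses \citep{dowling1984}. Our nonparametric method regresses pseudo-outcomes on the covariates, as does the multicalibration algorithm of \citet{wu2024}.

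\subsection{Preliminaries and Notations}

Write $Z^e=(Z^e_0,\dots,Z^e_p)=(Y^e,X^e)$ and $\Sigma^e=\Eb[Z^eZ^{e\tp}]$. We assume $\kappa^{-1}I\preceq\Sigma^e\preceq\kappa I$ for some $\kappa\ge1$. For $S\subseteq[p]=\{1,\dots,p\}$, put $S_0=S\cup\{0\}$. The $k$-th column of $\Sigma^e$ is $\Sigma^e_k$, and likewise for the other moment matrices. The $k$-th unit vector is $\mathbf u_k$. The Euclidean and spectral norms are $\|\cdot\|_2$, and the Frobenius norm is $\|\cdot\|_F$.

Unless stated otherwise, the set of environments is $\Ec=[m]$, and $\Eb_e$ is the uniform average over it. For \emph{random environments}, $\Ec$ is a probability space, $\Eb_e$ is its expectation, and ``all $e$'' means almost all. The pooled moment matrix is $\bar\Sigma=\Eb_e\Sigma^e$. Constants $C$ are bounded by a polynomial in $\kappa$ and may change between lines.

\subsection{Organization}

Section \ref{sec:model} sets up the model and the closure operation. Section \ref{sec:dec} studies decoupling, and Section \ref{sec:alg} gives the recovery guarantees. Section \ref{sec:hard} treats coupled environments, and Section \ref{sec:np} treats nonparametric models. Proofs not given in the text are in the Appendix.

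\section{Multi-environment Invariance Learning and Instrument Closure}\label{sec:model}

\subsection{Invariance Principle}

Let $S^*$ be the support of $\beta^*$. We assume that for some unknown \emph{upstream} set $U$ with $S^*\subseteq U\subseteq[p]$,
\begin{equation}\label{eq:model}
Y^e=(\beta^*)^\tp X^e+\varepsilon^e,\qquad \Eb[\varepsilon^eX^e_U]=0\qquad\text{for all }e\in\Ec.
\end{equation}
The \emph{downstream} set is $D=[p]\setminus U$. In a structural equation model (SEM), $U$ may be the set of ancestors of $Y$ or the set of its non-descendants. Our results apply as soon as one choice of $U$ meets their conditions. We write $a^*=(1,-\beta^*)$, so that $\varepsilon^e=(a^*)^\tp Z^e$.

A set $S\subseteq[p]$ is \emph{invariant} if the least squares coefficients of $Y^e$ on $X^e_S$ do not depend on $e$. The covariates that bias pooled least squares form the set
\[
G=\{j\in[p]:\ (\bar\Sigma a^*)_j\neq0\}\subseteq D .
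\]

\begin{Condition}[Identification]\label{cond:id}
No invariant set intersects $G$.
\end{Condition}

This is the condition under which the exhaustive search of \citet{fan2024} succeeds. It is also the promise in the hardness theorem of \citet{gu2025limits}, who call it the minimal identification condition.

\subsection{Instrument Closure}

Fix a \emph{reference} matrix $\Sigma$, either $\Sigma^1$ or $\bar\Sigma$. We identify $a\in\Rb^{p+1}$ with the linear form $a^\tp Z$, and use the inner product $\langle a,b\rangle=a^\tp\Sigma b$ with norm $\|\cdot\|_\Sigma$. Let $\Pi_S$ be the orthogonal projection onto the vectors supported on $S_0$. For $0\le k\le p$, define
\[
\Delta^e=\Sigma^e-\Sigma,\qquad d^e_k=\Sigma^{-1}\Delta^e_k,\qquad J_k=\Eb_e[\Delta^e_k\Delta_k^{e\tp}],\qquad H_k=\Sigma^{-1}J_k=\Eb_e\big[d^e_k\langle d^e_k,\cdot\rangle\big].
\]
Thus $\langle d_k^e,a\rangle=(\Delta^ea)_k$ is the change in $\Eb[Z_k\,a^\tp Z]$ from the reference to environment $e$. The operator $H_k$ is self-adjoint and positive semidefinite. Its range $\Lc_k$ is the span of the vectors $d_k^e$. For $\gamma\in[1,\infty]$, set
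\[
T_k=\varphi_\gamma(H_k),\qquad \varphi_\gamma(x)=\min\{\gamma x,1\},\qquad\varphi_\infty(x)=1\{x>0\}.
\]
When $\gamma=\infty$, $T_k$ is the orthogonal projection onto $\Lc_k$. A finite $\gamma$ regularizes this projection.

For $k\in U$, the interaction of $X_k$ with the environment is a valid instrument. Indeed, \eqref{eq:model} gives $\langle d_k^e,a^*\rangle=0$ for all $e$, and hence
\begin{equation}\label{eq:valid}
T_ka^*=0\qquad\text{for all }k\in U.
\end{equation}

\begin{Definition}[Closed Set]
A set $S\subseteq[p]$ is \emph{closed} if $(T_k)_{il}=0$ for all $k,l\in S_0$ and $i\notin S_0$. The \emph{closure} $\cl(S)$ is obtained from $S$ by repeatedly adding an index $i$ that violates this requirement.
\end{Definition}

By induction on the additions, $\cl(S)$ lies in every closed superset of $S$.

To measure invariance, let $a_S$ be the residual of $Y$ on $X_S$ under the reference. It is the vector supported on $S_0$ with $(a_S)_0=1$ and $(\Sigma a_S)_S=0$. Define
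\[
V(S)=\sum_{k\in S}a_S^\tp J_ka_S=\Eb_e\|(\Sigma^ea_S)_S\|_2^2 .
\]
By the normal equations, $S$ is invariant if and only if $V(S)=0$.

To see the closure at work, take $(\theta_e,\phi_e)=(0,1),(1,2),(2,3)$ in Example \ref{eg}, with reference $\Sigma^1$ and $\gamma=\infty$. The forms $X_1,X_2,\varepsilon,X_3-Y$ are orthonormal, and
\[
d_1^2=X_2+2(X_3-Y),\qquad d_1^3=2X_2+6(X_3-Y).
\]
Both involve the consequence $X_3$, but $3d_1^2-d_1^3=X_2$. Hence $T_1$ maps $Y$ to $X_2$, and the instrument $X_1$ points to the other cause. With only the first two markets, $T_1$ would map $Y$ to $d_1^2/5$ and would also point to $X_3$.

\section{Variation Independence and Decoupling Conditions}\label{sec:dec}

\subsection{Decoupling Condition}

Order the coordinates as $(U_0,D)$. Let $A^e=\Sigma^e_{U_0,U_0}$ be the upstream moments, and let $M^e=\Sigma^e_{D,U_0}(A^e)^{-1}$ be the least squares coefficients of $X_D$ on $(Y,X_U)$. Let $M$ be the same coefficients under the reference. Then
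\[
\Sigma^e_{\cdot,U_0}=\begin{pmatrix}I\\M^e\end{pmatrix}A^e,\qquad\text{and we define the hybrid}\qquad \tilde\Sigma^e=\begin{pmatrix}I\\M\end{pmatrix}A^e .
\]
We state decoupling first in terms of the data, and then in the form used by the algorithm.

\begin{Condition}[Decoupling]\label{cond:dec}
For every $k\in U_0$ and $e\in\Ec$, there are real weights $w_f$ with $\sum_fw_f=1$ and $\tilde\Sigma^e_k=\sum_{f\in\Ec}w_f\Sigma^f_k$.
\end{Condition}

\begin{Condition}[Decoupling at Level $\gamma$]\label{cond:closed}
The set $U$ is closed for the operators $T_k=\varphi_\gamma(H_k)$.
\end{Condition}

\begin{Proposition}\label{prop}
Let $\sigma$ be the smallest positive eigenvalue among the $H_k$ with $k\in U_0$, or $\sigma=1$ if there is none. For every $\gamma\in[\max\{1,1/\sigma\},\infty]$, Conditions \ref{cond:dec} and \ref{cond:closed} are equivalent.
\end{Proposition}

These conditions say nothing about the residual covariance of $X_D$. They also allow any dependence within $U$ and within $D$, including cycles and hidden common causes.

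\subsection{Designs that Satisfy Decoupling}

\begin{Theorem}\label{thm:when}
Decoupling holds in each of the following cases.
\begin{itemize}
\item[(a)] \textbf{Variation independence.} Suppose $A^e=A(\theta_e)$ and $M^e=M(\phi_e)$, where $A(\cdot)$ and $M(\cdot)$ are real analytic on connected open Euclidean sets $\Theta$ and $\Phi$. Let $r\le p+1$ be the largest dimension of the affine hull of a column of $\binom{I}{M(\phi)}A(\theta)$, as $(\theta,\phi)$ ranges over $\Theta\times\Phi$. If $m\ge r+1$, then Condition \ref{cond:dec} holds with $\Sigma=\Sigma^1$ for Lebesgue almost every $(\theta_e,\phi_e)_{e\in[m]}$.
\item[(b)] \textbf{One-sided changes.} Suppose that each $e$ satisfies $A^e=A^1$ or $M^e=M^1$. Then Condition \ref{cond:closed} holds with $\Sigma=\Sigma^1$ for every $\gamma$.
\item[(c)] \textbf{Independent changes.} Suppose that the environments are random and that $A^e$ is independent of $M^e$. Then Condition \ref{cond:closed} holds with $\Sigma=\bar\Sigma$ for every $\gamma$.
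\end{itemize}
\end{Theorem}

In (a), the two families are unknown and may be chosen adversarially. Only the positions of the environments within them are generic. Every mechanism other than $\beta^*$ may change in every environment.

Consider in particular an acyclic linear SEM $Z^e=\mathbf B^eZ^e+\eta^e$ with independent centered noises, and let $U$ be the non-descendants of $Y$. Then $A^e$ depends only on the equations for $U_0$, while $M^e=(I-\mathbf B^e_{D,D})^{-1}\mathbf B^e_{D,U_0}$. Part (a) therefore applies when any chosen set of edge weights and noise variances varies freely. The others may be fixed at arbitrary values, including unfaithful ones. If $q$ parameters vary, then $r\le2q$ (Appendix \ref{app:when}), so $\min\{2q+1,\,p+2\}$ generic environments suffice.

Part (b) holds for any $m\geq 2$. In the SEM above, it covers hard or soft interventions on single unknown targets, and simultaneous changes of all noise variances. Part (c) includes full factorial designs.

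\section{Polynomial-time Causal Invariance Learning}\label{sec:alg}

\subsection{Causal Identification with Closed Sets}

Decoupling keeps the closure of an upstream variable inside $U$. The closure may be much smaller than $U$, and it may miss some of the causes. The next theorem shows that it is nevertheless invariant.

\begin{Theorem}[Error Bound]\label{thm:bound}
Under model \eqref{eq:model}, for every $\gamma\in[1,\infty]$ and every $S\subseteq U$,
\[
V(S)\le\kappa^6\sum_{k\in S}\big\|(T_k)_{[p]\setminus S,\,S_0}\big\|_2 .
\]
In particular, every closed subset of $U$ is invariant.
\end{Theorem}

It is therefore enough to test $p$ sets, one for each covariate. This gives our main result.

\begin{Theorem}[Recovery in Polynomial Time]\label{thm:main}
Suppose that model \eqref{eq:model} and Conditions \ref{cond:id} and \ref{cond:dec} hold, and take $\gamma=\infty$. Let
\[
\widehat U=\{j\in[p]:\ \cl(\{j\})\text{ is invariant}\}.
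\]
Then $U\subseteq\widehat U\subseteq[p]\setminus G$, and pooled least squares on $X_{\widehat U}$ returns $\beta^*$. Given $\Sigma^1,\dots,\Sigma^m$, the computation takes $\mathcal O(mp^3+p^4)$ arithmetic operations. For rational input, it takes time polynomial in the bit length.
\end{Theorem}

The running time does not depend on $\kappa$, on $\sigma$, or on any signal strength. With Theorem \ref{thm:when}(a), this shows that every analytic variation independent model can be solved in polynomial time from $p+2$ generic environments, whenever these environments satisfy Condition \ref{cond:id}.

\subsection{Algorithm Design}

Suppose now that each of $m$ environments supplies $n$ independent observations, independently across environments. Let $\widehat\Sigma^e$ be the sample second moments. Define $\widehat\Sigma,\widehat J_k,\widehat T_k$ and $\widehat V$ by substituting them and averaging over the $m$ observed environments.

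\begin{Algorithm}[Instrument Closure]\label{alg}
The inputs are a level $\gamma$, a threshold $\tau$, a margin $\lambda$ and a size bound $s$.
\begin{enumerate}
\item For each $j\in[p]$, start from $S=\{j\}$. While there are $k,l\in S_0$ and $i\notin S_0$ with $|(\widehat T_k)_{il}|>\tau$, add $i$ to $S$.
\item Accept $j$ if its final set satisfies $|S|\le s$ and $\widehat V(S)\le\lambda/2$.
\item Return the pooled least squares fit $\hat\beta$ on the set $\widehat U$ of accepted covariates.
\end{enumerate}
\end{Algorithm}

\begin{Condition}\label{cond:reg}
For all $e$ and all unit vectors $v$, the sub-Gaussian norm of $v^\tp Z^e$ is at most $\kappa$. The numbers $s\ge\max\{|U|,1\}$ and $\lambda\in(0,1]$ are such that $V(S)\ge\lambda$ whenever $|S|\le s$ and $S\cap G\neq\emptyset$.
\end{Condition}

One may always take $s=p$, and Condition \ref{cond:id} then says exactly that a positive $\lambda$ exists.

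\begin{Theorem}\label{thm:sample}
Suppose that model \eqref{eq:model}, Condition \ref{cond:closed} with a finite $\gamma$, and Condition \ref{cond:reg} hold. Set $\tau=\lambda/(8\kappa^6s^2)$. For $t\ge1$, if $n\ge C\gamma^2s^4\lambda^{-2}(p+\log m+t)$, then with probability at least $1-\exp(-t)$,
\[
U\subseteq\widehat U\subseteq[p]\setminus G\qquad\text{and}\qquad\|\hat\beta-\beta^*\|_2\le C\sqrt{\frac{p+t}{mn}} .
\]
Suppose instead that the assumptions hold for random environments with $\Sigma=\bar\Sigma$, and that we observe $m\ge C\gamma^2s^4\lambda^{-2}(\log p+t)$ independent draws of them. Then the same conclusions hold, with $C\sqrt{(\log p+t)/m}$ added to the error.
\end{Theorem}

For one-sided or independent changes we can take $\gamma=1$. The sample size is then polynomial in the dimension, the condition number and the inverse identification margin alone. No lower bound is needed on the nonzero entries of $\beta^*$ or of $T_k$. In case (a) of Theorem \ref{thm:when}, we take $\gamma=\max\{1,1/\sigma\}$, which can be large when the environments are nearly coupled. For a fixed instance with finitely many environments, the choice $s=p$ and $\gamma=1/\lambda=\log n$ is valid for all large $n$.

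\subsection{Proof of the Error Bound in Theorem \ref{thm:bound}}

\paragraph{Step-1: The residual is a projection of the causal noise.} Let $S\subseteq U$. By \eqref{eq:model}, $\langle\Pi_Sa^*,\mathbf u_k\rangle=\langle a^*,\mathbf u_k\rangle=0$ for $k\in S$. So $\Pi_Sa^*$ is a multiple of $a_S$. Since $\langle a^*,\mathbf u_0\rangle=\|a^*\|_\Sigma^2$ and $\langle a_S,\mathbf u_0\rangle=\|a_S\|^2_\Sigma$, we obtain
\begin{equation}\label{eq:proj}
a_S=\frac{\|a_S\|_\Sigma^2}{\|a^*\|_\Sigma^2}\,\Pi_Sa^*,\qquad\text{where }\|a_S\|_\Sigma^2\le\Sigma_{00}\le\kappa\text{ and }\|a^*\|_\Sigma^2\ge\kappa^{-1}.
\end{equation}

\paragraph{Step-2: Validity passes to the residual.} Fix $k\in S$, and let $\zeta=\|(T_k)_{[p]\setminus S,S_0}\|_2$. The projection $I-\Pi_S$ annihilates the part of $T_ka_S$ that is supported on $S_0$. Hence $\|(I-\Pi_S)T_ka_S\|_\Sigma\le\sqrt\kappa\,\zeta\|a_S\|_2\le\kappa\zeta\|a_S\|_\Sigma$. By \eqref{eq:valid}, $\langle a^*,T_ka_S\rangle=0$. Using \eqref{eq:proj},
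\[
\langle a_S,T_ka_S\rangle=-\frac{\|a_S\|_\Sigma^2}{\|a^*\|_\Sigma^2}\,\big\langle a^*,(I-\Pi_S)T_ka_S\big\rangle\le\frac{\kappa\zeta\|a_S\|_\Sigma^3}{\|a^*\|_\Sigma}\le\kappa^3\zeta .
\]

\paragraph{Step-3: From $T_k$ to $H_k$.} Since $\|\Delta^e\|_2\le\kappa$, the eigenvalues of $H_k$ lie in $[0,\kappa^3]$. On this interval $x\le\kappa^3\varphi_\gamma(x)$. Therefore $a_S^\tp J_ka_S=\langle a_S,H_ka_S\rangle\le\kappa^6\zeta$. Summing over $k\in S$ proves the theorem. \qed

\subsection{Hidden Confounding and Other Identification Conditions}

We now allow the upstream covariates to be confounded with the outcome. In place of $\Eb[\varepsilon^eX_U^e]=0$, assume that
\begin{equation}\label{eq:conf}
\Eb[\varepsilon^eX^e_U]\quad\text{and}\quad\Eb[(\varepsilon^e)^2]\quad\text{do not depend on }e .
\end{equation}
Following \citet{wang2024}, call $b$ \emph{risk-invariant} if $\Eb[(Y^e-b^\tp X^e)^2]$ does not depend on $e$. For $S\subseteq[p]$, consider the linear system in $b$
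\begin{equation}\label{eq:sys}
b_{[p]\setminus S}=0,\qquad\big(\Delta^e(1,-b)\big)_{S_0}=0\quad\text{for all }e .
\end{equation}

\begin{Theorem}\label{thm:conf}
Suppose that \eqref{eq:conf} and Condition \ref{cond:dec} hold, and take $\gamma=\infty$.
\begin{itemize}
\item[(a)] If $\beta^*$ is the only risk-invariant vector, then \eqref{eq:sys} is solvable for at least one of the sets $\cl(\emptyset),\cl(\{1\}),\dots,\cl(\{p\})$, and every solution equals $\beta^*$.
\item[(b)] If $\beta^*$ is the only risk-invariant vector supported on $U$, and $\langle a^*,\mathbf u_0\rangle\ne0$, then $\beta^*$ is the unique solution of \eqref{eq:sys} for $S=\cl(\emptyset)$.
\item[(c)] If \eqref{eq:model} holds, and every invariant set whose least squares risk is constant in $e$ contains $S^*$, then least squares on $X_{\cl(\emptyset)}$ returns $\beta^*$.
\end{itemize}
\end{Theorem}

In the additive regime, \eqref{eq:conf} holds with $U=[p]$ \citep{rothenhausler2019}, and Condition \ref{cond:dec} is then automatic. The main identification condition of \citet{wang2024} makes $\beta^*$ the only risk-invariant vector. At the population level, (a) thus contains their main setting as the case $D=\emptyset$. Part (c) is the second-moment form of identification by invariant causal prediction.

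\section{Coupled Interventions: The Source of Hardness}\label{sec:hard}

Additivity alone does not make the problem tractable, even when $\beta^*$ is identified with a wide margin.

\begin{Theorem}\label{thm:hard}
Consider pairs of Gaussian environments
\[
Z^1=\mathbf BZ^1+\eta,\qquad Z^2=\mathbf BZ^2+\eta+\delta,
\]
where $\mathbf B$ is acyclic, $\eta$ has independent coordinates, $\delta$ is independent of $\eta$, and $\delta_0=0$. Suppose that \eqref{eq:model} holds, that $S^*$ is the only nonempty invariant set, that $V(S)\ge1/2$ for all other nonempty $S$ under the reference $\Sigma^1$, and that $\kappa$ is polynomial in $p$. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm, given $\Sigma^1$ and $\Sigma^2$, achieves $\|\hat\beta-\beta^*\|_\infty<1/2$ with probability at least $2/3$ on all such pairs.
\end{Theorem}

In the hard instances, $\delta_U$ and $\delta_D$ are correlated. If they were uncorrelated, we would have $M^2=M^1$, and Theorems \ref{thm:when}(b) and \ref{thm:main} would apply. The hardness therefore comes from the coupling, which answers \textit{(Q1)}.

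The same distinction gives a rule for planning experiments. Let $\Gamma$ be a fixed, known graph on $[m]$. Say that the environments \emph{follow} $\Gamma$ if every edge $\{e,f\}$ satisfies $A^e=A^f$ or $M^e=M^f$. It need not be known which equality holds.

\begin{Corollary}[Dichotomy for Designs]\label{cor}
Consider the instances that follow $\Gamma$ and satisfy \eqref{eq:model} and Condition \ref{cond:id}. If $\Gamma$ is connected, $\beta^*$ can be computed from $\Sigma^1,\dots,\Sigma^m$ in polynomial time. If $\Gamma$ is disconnected, this is impossible unless $\mathrm{NP}=\mathrm{RP}$.
\end{Corollary}

\section{Nonparametric Causal Invariance Learning}\label{sec:np}

We now drop linearity. Let $Y\in[0,1]$, and suppose that the law in environment $e$ factorizes as
\begin{equation}\label{eq:np}
P^e=P^e_U(dx_U)\,K(dy\mid x_U)\,Q^e(dx_D\mid x_U,y).
\end{equation}
The target is $f^*(x_U)=\int y\,K(dy\mid x_U)$. The estimator of \citet{gu2025fair} treats such models, but its guarantee concerns the global optimum of a combinatorial objective.

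\begin{Condition}[Nonparametric Decoupling]\label{cond:np}
One of the following holds.
\begin{itemize}
\item[(V)] $\Ec=[m]$, and each hybrid $P^e_UKQ^1$ is a linear combination of $P^1,\dots,P^m$. The reference law is $P=P^1$, and the ratios $L^e=dP^e/dP$ lie in $[1/B,B]$. The positive eigenvalues of $H=\Eb_e[L^e\langle L^e,\cdot\rangle]$ on $L^2(P)$ are at least $1/\gamma$, where $1\le\gamma<\infty$.
\item[(I)] The environments are random, and $P^e_U$ is independent of $Q^e$. The reference law is $P=\Eb_eP^e$, and we set $B=\gamma=1$.
\end{itemize}
\end{Condition}

In this section, unlabelled norms, inner products and conditional expectations refer to $P$. Under (I), they refer to the joint law of $(e,X,Y)$. The next condition takes the place of the condition number. Here $X_{-i}$ denotes all covariates except $X_i$.

\begin{Condition}\label{cond:gap}
For some $\rho\ge1$, all $S\subseteq U$ and all square integrable $g=g(X_U)$,
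\[
\|g-\Eb[g\mid X_S]\|^2\le\rho\sum_{i\notin S}\|g-\Eb[g\mid X_{-i}]\|^2 .
\]
\end{Condition}

This is an approximate Efron--Stein inequality, which limits redundancy among the covariates. Let $f^e_S$ and $f_S$ be the regressions of $Y$ on $X_S$ under $P^e$ and $P$, and put $\mathcal V(S)=\Eb_e\|f_S^e-f_S\|^2_{L^2(P^e)}$. The \emph{pseudo-outcomes} of $S$ are
\[
\text{(V)}\quad\Psi=\varphi_\gamma(H)\big[(Y-f_S)(f^e_S-f_S)\big],\ \text{one for each }e;\qquad\qquad\text{(I)}\quad\Psi=f_S^e(X_S).
\]
Under (I), $\Psi$ is simply the fitted value of an observation within its own environment. The \emph{influence} of $X_i$ is $I_i(S)=\max_\Psi\|\Eb[\Psi\mid X]-\Eb[\Psi\mid X_{-i}]\|$.

We work with an \emph{$\eta$-accurate regression oracle}. It returns any requested conditional expectation with $L^2$ error at most $\eta$ under the law that defines it. Under (V), it also returns the ratios $L^e$ to this accuracy in $L^2(P)$. Estimates of $f_S^e$ and $f_S$ are truncated to $[0,1]$, and inner products of functions already fitted are taken to be exact.

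\begin{Algorithm}[Nonparametric Closure]\label{alg:np}
For each $j\in[p]$, start from $S=\{j\}$. While some $i\notin S$ has estimated influence $\widehat I_i(S)>\tau$, add it to $S$. Accept $j$ if its final set satisfies $\widehat{\mathcal V}(S)\le\lambda/2$. Return the regression $\hat f$ of $Y$ on the set $\widehat U$ of accepted covariates.
\end{Algorithm}

\begin{Theorem}\label{thm:np}
Suppose that \eqref{eq:np} and Conditions \ref{cond:np} and \ref{cond:gap} hold, and let $\lambda\in(0,1]$. Put $\omega=\lambda^2/(16B)$ under (V) and $\omega=\lambda/4$ under (I). Take $\tau=\omega/(2\sqrt{\rho p})$ and $\eta\le\tau/(8\gamma\sqrt B)$. Then Algorithm \ref{alg:np} makes $\mathcal O(mp^3)$ oracle calls under (V) and $\mathcal O(p^3)$ under (I), and
\[
U\subseteq\widehat U\subseteq\bigcup\{S:\ \mathcal V(S)<\lambda\}.
\]
In particular, if $\mathcal V(S)\ge\lambda$ for every $S\not\subseteq U$, then $\widehat U=U$ and $\|\hat f-f^*\|\le\eta$.
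\end{Theorem}

For an application, consider any acyclic SEM with independent noises in which $Y$ is not intervened upon. Let $D$ consist of the intervened children of $Y$ and their descendants. Then \eqref{eq:np} holds, and $f^*$ is the regression on the stable blanket of \citet{pfister2021}. It is the causal regression function when all children of $Y$ lie in $D$. Every $S\not\subseteq U$ opens a collider path between the environment and $Y$, so $\mathcal V(S)>0$ unless the resulting dependence leaves the conditional mean unchanged. The hybrid requirement in (V) holds for single-target interventions, and (I) holds when the mechanisms are drawn independently.

\section{Conclusion}

Invariance learning is tractable under general interventions when the changes upstream and downstream of the outcome are decoupled. When they are coupled, it is hard even for additive interventions. Decoupling follows from variation independence, and an experimenter can enforce it by changing one side at a time.

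Several questions remain open. We have not shown that order $p$ generic environments are necessary in Theorem \ref{thm:when}(a), nor that the sample size must depend on $\sigma$. The polynomial exponents in Theorem \ref{thm:sample} are not optimized. Finally, Theorem \ref{thm:np} removes the search over subsets, but not the cost of nonparametric regression itself.

\appendix
\section{Proofs of Main Results}

\subsection{Preparation}

A self-adjoint operator maps a subspace into itself if and only if it commutes with the orthogonal projection onto that subspace. Therefore
\begin{equation}\label{eq:comm}
S\text{ is closed}\iff T_k\Pi_S=\Pi_ST_k\ \text{ for all }k\in S_0 .
\end{equation}
The nonzero block of $\Pi_Ux$ is $(\Sigma_{U_0,U_0})^{-1}(\Sigma x)_{U_0}$, so $\Sigma\Pi_Ux=\binom IM(\Sigma x)_{U_0}$. Taking $x=d_k^e$ with $k\in U_0$ gives
\begin{equation}\label{eq:split}
\Sigma\,\Pi_Ud^e_k=\tilde\Sigma^e_k-\Sigma_k,\qquad \Sigma\,(I-\Pi_U)d^e_k=\Sigma^e_k-\tilde\Sigma_k^e=\begin{pmatrix}0\\(M^e-M)A^e_k\end{pmatrix}.
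\end{equation}

\subsection{Proof of Proposition \ref{prop}}

The affine hull of the columns $\Sigma_k^f$ contains $\Sigma_k$, so it equals $\Sigma_k+\Sigma\Lc_k$. By \eqref{eq:split}, Condition \ref{cond:dec} says that $\Pi_U\Lc_k\subseteq\Lc_k$ for all $k\in U_0$. This holds if and only if $\Pi_U$ commutes with the projection onto $\Lc_k$. For $\gamma\ge1/\sigma$, that projection is $T_k$. Now apply \eqref{eq:comm}. \qed

\subsection{Proof of Theorem \ref{thm:when}}\label{app:when}

\paragraph{Part (a).} Fix $k\in U_0$. Let $g(\theta,\phi)$ be the $k$-th column of $\binom I{M(\phi)}A(\theta)$, and let $r_k\le r$ be the dimension of the affine hull of its image. There is nothing to prove if $r_k=0$. Otherwise, write $g_e=g(\theta_e,\phi_e)$, and fix a basis of the direction space of the hull. In this basis,
\[
\det(g_2-g_1,\dots,g_{r_k+1}-g_1)
\]
is a real analytic function on the connected open set $(\Theta\times\Phi)^m$. By the definition of $r_k$, it is not identically zero. Hence it vanishes only on a null set. Off that set, the affine hull of the columns $\Sigma_k^e=g_e$ contains the whole image of $g$. In particular, it contains $g(\theta_e,\phi_1)=\tilde\Sigma_k^e$. Taking the union of the null sets over $k$ proves (a).

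We also verify the bound $r\le2q$ for linear SEMs. The precision matrix is $\sum_jb_jb_j^\tp/\nu_j$, where $b_j^\tp$ is the $j$-th row of $I-\mathbf B$ and $\nu_j$ is the $j$-th noise variance. Let $\mathcal R$ be spanned by the reference vectors $b_j$ of the equations with a varying parameter, together with the unit vectors of the tails of the varying edges. Then $\dim\mathcal R\le2q$. For any moment matrix $\Sigma'$ in the family, the range of $(\Sigma')^{-1}-\Sigma^{-1}$ lies in $\mathcal R$. So all columns of $\Sigma'-\Sigma=-\Sigma\,((\Sigma')^{-1}-\Sigma^{-1})\,\Sigma'$ lie in $\Sigma\mathcal R$.

\paragraph{Parts (b) and (c).} Fix $k\in U_0$, and write $v^e=\Pi_Ud_k^e$ and $w^e=d_k^e-v^e$. Then
\[
(I-\Pi_U)H_k\Pi_U=\Eb_e\big[w^e\langle v^e,\cdot\rangle\big].
\]
In case (b), \eqref{eq:split} shows that each $e$ has $v^e=0$ or $w^e=0$. In case (c), independence gives $\bar\Sigma_{D,U_0}=\Eb_e[M^e]\,\Eb_e[A^e]$, so $M=\Eb_e[M^e]$. By \eqref{eq:split}, $v^e$ is then a function of $A^e$, while $\Eb_e[w^e\mid A^e]=0$. In both cases the display vanishes. So $H_k$ commutes with $\Pi_U$, and so does $\varphi_\gamma(H_k)$. Now apply \eqref{eq:comm}. \qed

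\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop}, $U$ is closed. For $j\in U$, the set $\cl(\{j\})$ is thus a closed subset of $U$, and it is invariant by Theorem \ref{thm:bound}. For $j\in G$, it is not invariant by Condition \ref{cond:id}. So $S^*\subseteq U\subseteq\widehat U\subseteq[p]\setminus G$. Consequently, $\beta^*$ is supported on $\widehat U$ and satisfies $(\bar\Sigma a^*)_{\widehat U}=0$. These are the normal equations of pooled least squares.

Forming all $J_k$ takes $\mathcal O(mp^3)$ operations. If the columns of $N$ are a maximal independent set of columns of $H_k$, then $T_k=N(N^\tp\Sigma N)^{-1}N^\tp\Sigma$, which takes $\mathcal O(p^3)$ operations. One closure needs to inspect each triple $(k,l,i)$ at most once, and one evaluation of $V$ takes $\mathcal O(p^3)$ operations. This gives the stated total. Each quantity arises from the input through a bounded number of nested sums, matrix products and inversions, so the bit complexity is polynomial. \qed

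\subsection{Proof of Theorem \ref{thm:sample}}

\paragraph{Step-1: Concentration.} Consider $N\ge p+t$ independent vectors that satisfy the sub-Gaussian bound. Bernstein's inequality on a $1/4$-net shows that their sample second moment matrix is within $C\sqrt{(p+t)/N}$ of its mean in spectral norm, with probability at least $1-2\exp(-t)$ \citep[proof of Theorem 4.6.1]{vershynin2018}. Apply this to each environment and to the pooled sample, and take a union bound. Since $\|\Delta_k^e\|_2\le\kappa$, we obtain, with probability at least $1-\exp(-t)$,
\[
\eta:=\max\Big\{\|\widehat\Sigma-\Sigma\|_2,\ \max_k\|\widehat J_k-J_k\|_F\Big\}\le C\sqrt{\frac{p+\log m+t}{n}},\qquad\|\widehat\Sigma_{\rm pool}-\bar\Sigma\|_2\le C\sqrt{\frac{p+t}{mn}},
\]
where $\widehat\Sigma_{\rm pool}=m^{-1}\sum_e\widehat\Sigma^e$.

For random environments, we argue conditionally on the draws, and two further errors arise. The average of the $\Sigma^e$ is within $C\sqrt{(\log p+t)/m}$ of $\bar\Sigma$ by the matrix Hoeffding inequality \citep[Theorem 1.3]{tropp2012}. The matrices $\Delta_k^e\Delta_k^{e\tp}$ have Frobenius norm at most $\kappa^2$. By McDiarmid's inequality, their averages are within the same Frobenius distance of $J_k$, for all $k$ at once. This term is added to both bounds above.

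In either case, the sample size assumptions with a large enough $C$, together with Lemma \ref{lem:pert} below, give
\[
\max_k\|\widehat T_k-T_k\|_2\le\tau,\qquad\max_{|S|\le s}|\widehat V(S)-V(S)|\le\lambda/4,\qquad\widehat\Sigma_{\rm pool}\succeq I/(2\kappa).
\]

\paragraph{Step-2: Selection.} Let $j\in U$. As long as $S\subseteq U$, Condition \ref{cond:closed} gives $|(\widehat T_k)_{il}|\le\tau$ for $k,l\in S_0$ and $i\in D$. So $S$ never leaves $U$. At termination, for $k\in S$, every entry of $(T_k)_{[p]\setminus S,S_0}$ is at most $2\tau$ in absolute value. At most $|U\setminus S|\,|S_0|\le s^2$ of these entries are nonzero, so the block has norm at most $2s\tau$. Theorem \ref{thm:bound} gives $V(S)\le2\kappa^6s^2\tau=\lambda/4$. Hence $j$ is accepted.

For $j\in G$, the final set has either $|S|>s$ or $\widehat V(S)\ge3\lambda/4$. Hence $j$ is rejected.

\paragraph{Step-3: Estimation.} We now have $S^*\subseteq\widehat U$ and $(\bar\Sigma a^*)_{\widehat U}=0$. Therefore
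\[
(\hat\beta-\beta^*)_{\widehat U}=\big[(\widehat\Sigma_{\rm pool})_{\widehat U,\widehat U}\big]^{-1}\big((\widehat\Sigma_{\rm pool}-\bar\Sigma)a^*\big)_{\widehat U}.
\]
Since $a^*=a_U$, we have $\|a^*\|_2\le\kappa$. The error is thus at most $2\kappa^2\|\widehat\Sigma_{\rm pool}-\bar\Sigma\|_2$. \qed

\subsection{Proof of Theorem \ref{thm:conf}}

By \eqref{eq:conf}, $(\Delta^ea^*)_U=0$ and $(a^*)^\tp\Delta^ea^*=0$. As $a^*$ is supported on $U_0$ and $a_0^*=1$, it follows that $(\Delta^ea^*)_{U_0}=0$. So $T_ka^*=0$ for all $k\in U_0$. For a closed $S\subseteq U$, let
\[
\mathcal K_S=\{a\text{ supported on }S_0:\ (\Delta^ea)_{S_0}=0\text{ for all }e\}.
\]
By \eqref{eq:comm}, $T_k\Pi_Sa^*=\Pi_ST_ka^*=0$ for $k\in S_0$. Hence $\Pi_Sa^*\in\mathcal K_S$.

Suppose that $\beta^*$ is the only risk-invariant vector supported on $U$. For $a\in\mathcal K_S$, the vector $a'=a+(1-a_0)a^*$ is supported on $U_0$, has $a'_0=1$, and satisfies $(a')^\tp\Delta^ea'=0$ for all $e$. So $a'=a^*$, that is, $a=a_0a^*$. Whenever $\Pi_Sa^*\neq0$, we conclude that $\mathcal K_S=\Rb a^*$, and that $\beta^*$ is the unique solution of \eqref{eq:sys}.

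Since $U$ is closed, it contains $\cl(\emptyset)$ and all $\cl(\{j\})$ with $j\in U$. In (b), $\Pi_Sa^*\ne0$ because $\langle a^*,\mathbf u_0\rangle\ne0$. In (a), $\langle a^*,a^*\rangle>0$ gives some $j\in U_0$ with $\langle a^*,\mathbf u_j\rangle\ne0$, and $S=\cl(\{j\}\setminus\{0\})$ works. Moreover, any solution of \eqref{eq:sys} for any $S$ is risk-invariant, and so equals $\beta^*$.

In (c), let $S=\cl(\emptyset)$. By \eqref{eq:proj}, $a_S\in\mathcal K_S$, so $S$ is invariant and has constant risk. Thus $S^*\subseteq S\subseteq U$, which gives $a_S=a^*$. \qed

\subsection{Proof of Theorem \ref{thm:hard}}

By \citet{valiant1986}, $\mathrm{NP}=\mathrm{RP}$ if a randomized polynomial-time algorithm finds the satisfying assignment of every uniquely satisfiable 3-CNF formula with probability at least $2/3$. Fix such a formula.

\paragraph{Step-1: A linear system.} For each variable $x$, introduce a binary unknown $z_x$, which equals one when $x$ is false. For each clause $c$ and each assignment $\alpha$ of its variables that satisfies $c$, introduce a binary unknown $z_{c,\alpha}$. For each clause $c$ and each variable $x$ in it, impose
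\[
\sum_\alpha z_{c,\alpha}=1,\qquad z_x+\sum_{\alpha:\,\alpha(x)=\text{true}}z_{c,\alpha}=1 .
\]
Write this system as $Nz=\one$. Here $N\in\{0,1\}^{\ell\times p}$ has no zero column, and $\ell\le4p$. Its binary solutions correspond one to one with the satisfying assignments. Let $z^*$ be the unique solution.

\paragraph{Step-2: The environments.} In environment 1, let $X\sim\mathcal N(0,I_p)$ and $Y=\one^\tp X+\mathcal N(0,1)$, with independent noise. Put
\[
F=(\one,N),\qquad\Omega=I_\ell+(p\ell+1)\one\one^\tp,\qquad\Sigma^2=\Sigma^1+F^\tp\Omega F .
\]
The matrices $\Sigma^1$, $(\Sigma^1)^{-1}$ and $\Sigma^2$ have integer entries of polynomial size, and $\Sigma^2\succeq\Sigma^1$. So $\kappa$ is polynomial in $p$.

\paragraph{Step-3: The invariant sets.} Let $S\neq\emptyset$ have indicator vector $z$. Then $a_S=(1,-z)$. With $v=Fa_S=\one-Nz$ and $N_k$ the $k$-th column of $N$,
\[
(\Delta^2a_S)_k=N_k^\tp v+(p\ell+1)(\one^\tp N_k)(\one^\tp v),\qquad k\in S .
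\]
If $v=0$, then $S$ is invariant. Conversely, suppose that $S$ is invariant. All quantities are integers, $|N_k^\tp v|\le p\ell$, and $\one^\tp N_k\ge1$. Hence $\one^\tp v=0$ and $N_k^\tp v=0$ for all $k\in S$. Each row $i$ with $N_{ik}=1$ for some $k\in S$ has $v_i\le0$, so $N_k^\tp v=0$ forces $v_i=0$. Any other row would have $v_i=1$, which contradicts $\one^\tp v=0$. Thus $v=0$ and $z=z^*$. For every other nonempty $S$, integrality gives $V(S)=\frac12\|(\Delta^2a_S)_S\|_2^2\ge\frac12$.

\paragraph{Step-4: The causal model.} Set $\beta^*=z^*$ and $U=S^*$. Then $Fa^*=0$, so \eqref{eq:model} holds in both environments. Successive regressions in the order $(X_U,Y,X_D)$ give $Z^1=\mathbf BZ^1+\eta$, with $\mathbf B$ acyclic and with independent Gaussian noises. Row $0$ of $I-\mathbf B$ is $(a^*)^\tp$. Let $\xi\sim\mathcal N(0,\Omega)$ be independent of $\eta$, and put $\delta=(I-\mathbf B)F^\tp\xi$. Then $\delta_0=(Fa^*)^\tp\xi=0$, and $Z^2=Z^1+F^\tp\xi$ has second moment $\Sigma^2$.

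The pair therefore meets all the assumptions, and it is computed from the formula alone. Rounding $\hat\beta$ would give $z^*$. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $\Gamma$ be connected. For each edge $\{e,f\}$, form the operators $T_k$ from these two environments alone, with reference $\Sigma^e$ and $\gamma=\infty$. By Theorem \ref{thm:when}(b), $U$ is closed for every edge. Starting from $j$, add indices until the set is closed for all edges. If $j\in U$, the resulting set lies in $U$. By Theorem \ref{thm:bound}, its least squares coefficients agree along every edge, so it is invariant. The rest of the proof of Theorem \ref{thm:main} is unchanged.

Let $\Gamma$ be disconnected. Assign the matrix $\Sigma^1$ from the previous proof to one component, and $\Sigma^2$ to all others. This instance follows $\Gamma$ and satisfies \eqref{eq:model}. Its only nonempty invariant set is $S^*$, so Condition \ref{cond:id} holds, and the same reduction applies. \qed

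\subsection{Proof of Theorem \ref{thm:np}}

We first prove two claims for every $S\subseteq U$. Let $g=\Eb[\Psi\mid X]$, where $\Psi$ is a pseudo-outcome of $S$.
\begin{itemize}
\item[(i)] Every such $g$ is a function of $X_U$.
\item[(ii)] Some such $g$ has $\|g-\Eb[g\mid X_S]\|\ge\mathcal V(S)^2/B$ under (V), and $\|g-\Eb[g\mid X_S]\|\ge\mathcal V(S)$ under (I).
\end{itemize}

\paragraph{Step-1: The claims under (V).} The operator $T=\varphi_\gamma(H)$ is the projection onto $\Lc=\mathrm{span}\{L^e\}$. Let $\Pi=\Eb[\,\cdot\mid X_U,Y]$. By \eqref{eq:np}, $\Pi L^e=dP_U^e/dP^1_U$. This is a function of $X_U$. It is also the density of the hybrid $P_U^eKQ^1$ with respect to $P$, so it lies in $\Lc$. Hence $\Pi$ commutes with $T$.

Put $h=(Y-f_S)(f_S^e-f_S)$. Since $\Pi h=h$, we have $\Psi=Th=\Pi Th\in\Pi\Lc$. So $\Psi$ is a function of $X_U$, and $g=\Psi$. This proves (i).

Next, $\langle h,L^e\rangle=\|f_S^e-f_S\|_{L^2(P^e)}^2$, which is at least $\mathcal V(S)$ for some $e$. For this $e$, using $\|L^e\|^2\le B$,
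\[
\langle g,h\rangle=\|Th\|^2\ge\frac{\langle h,L^e\rangle^2}{\|L^e\|^2}\ge\frac{\mathcal V(S)^2}{B}.
\]
Since $\Eb[h\mid X_S]=0$ and $\|h\|\le1$, the Cauchy--Schwarz inequality gives (ii).

\paragraph{Step-2: The claims under (I).} Regard $\theta=P^e_U$ as a random element, and let $\bar Q=\Eb_eQ^e$. By independence, the law of $(X,Y)$ given $\theta$ is $P_U^eK\bar Q$. Hence $\theta$ and $(Y,X_D)$ are conditionally independent given $X_U$. The pseudo-outcome $\Psi$ is a function of $(\theta,X_U)$. It follows that $\Eb[\Psi\mid X,Y]=\Eb[\Psi\mid X_U]=g$, which proves (i). Using $\Psi=\Eb[Y\mid X_S,e]$ and $\Eb[\Psi\mid X_S]=f_S$,
\[
\Eb[(Y-f_S)g]=\Eb[(Y-f_S)\Psi]=\Eb[(\Psi-f_S)\Psi]=\Eb[(\Psi-f_S)^2]=\mathcal V(S).
\]
Since $\Eb[Y-f_S\mid X_S]=0$ and $\|Y-f_S\|\le1$, claim (ii) follows.

\paragraph{Step-3: Oracle errors.} Under (I), $\|\widehat\Psi-\Psi\|\le\eta$. Under (V), the bounds on $L^e$ give $\|\hat h-h\|\le3\sqrt B\eta$. They also give $\|\widehat H-H\|_F\le3\sqrt B\eta$, where both operators act on the finite-dimensional span of the true and estimated ratios. By Lemma \ref{lem:lip}, $\|\widehat\Psi-\Psi\|\le6\gamma\sqrt B\eta$.

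The map $\Psi\mapsto\Eb[\Psi\mid X]-\Eb[\Psi\mid X_{-i}]$ is a contraction, and its two regressions add at most $2\eta$. Also, $\sqrt{\mathcal V(S)}$ and its estimate are at most one and differ by at most $2\sqrt B\eta$. So, in both cases and for every $S$,
\[
|\widehat I_i(S)-I_i(S)|\le8\gamma\sqrt B\eta\le\tau,\qquad|\widehat{\mathcal V}(S)-\mathcal V(S)|\le4\sqrt B\eta\le\lambda/4 .
\]

\paragraph{Step-4: Selection.} Let $j\in U$. As long as $S\subseteq U$, claim (i) gives $I_i(S)=0$ for $i\in D$. So $S$ never leaves $U$. At termination, $I_i(S)\le2\tau$ for all $i\notin S$. By Condition \ref{cond:gap}, every $g$ then satisfies $\|g-\Eb[g\mid X_S]\|\le2\tau\sqrt{\rho p}=\omega$. Claim (ii) gives $\mathcal V(S)\le\lambda/4$, so $j$ is accepted.

Conversely, any accepted $j$ lies in a set with $\mathcal V(S)\le3\lambda/4$. If $\widehat U=U$, the last regression estimates $f_U=f^*$ within $\eta$. Finally, there are $p$ starting points with at most $p$ rounds each, and a round uses $\mathcal O(p)$ calls per pseudo-outcome. \qed

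\section{Proof of Technical Lemmas}

\begin{Lemma}\label{lem:lip}
For positive semidefinite matrices $H,H'$ and finite $\gamma$, $\|\varphi_\gamma(H)-\varphi_\gamma(H')\|_F\le\gamma\|H-H'\|_F$.
\end{Lemma}

\begin{proof}
This is standard. Let $(\alpha_i,v_i)$ and $(\alpha'_j,v'_j)$ be orthonormal eigensystems of $H$ and $H'$. In these two bases, the entries of $H-H'$ are $(\alpha_i-\alpha_j')v_i^\tp v_j'$. Those of $\varphi_\gamma(H)-\varphi_\gamma(H')$ are $(\varphi_\gamma(\alpha_i)-\varphi_\gamma(\alpha_j'))v_i^\tp v'_j$. The function $\varphi_\gamma$ is $\gamma$-Lipschitz.
\end{proof}

\begin{Lemma}\label{lem:pert}
Suppose that $\|\widehat\Sigma-\Sigma\|_2\le\eta$ and $\|\widehat J_k-J_k\|_F\le\eta$ for all $k$, where $\eta\le1/(2\kappa)$. Then $\|\widehat T_k-T_k\|_2\le C\gamma\eta$ for all $k$, and $|\widehat V(S)-V(S)|\le C|S|\eta$ for all $S$.
\end{Lemma}

\begin{proof}
The spectra of $\Sigma$ and $\widehat\Sigma$ lie in $[1/(2\kappa),2\kappa]$. The matrix $W=\widehat\Sigma^{1/2}-\Sigma^{1/2}$ solves $\widehat\Sigma^{1/2}W+W\Sigma^{1/2}=\widehat\Sigma-\Sigma$. Hence
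\[
W=\int_0^\infty\exp(-x\widehat\Sigma^{1/2})\,(\widehat\Sigma-\Sigma)\exp(-x\Sigma^{1/2})\,dx,\qquad\|W\|_2\le C\eta .
\]
The same bound holds for $\widehat\Sigma^{-1/2}-\Sigma^{-1/2}=-\widehat\Sigma^{-1/2}W\Sigma^{-1/2}$. Now write
\[
T_k=\Sigma^{-1/2}\,\varphi_\gamma\big(\Sigma^{-1/2}J_k\Sigma^{-1/2}\big)\,\Sigma^{1/2}.
\]
Since $\|J_k\|_F\le\kappa^2$, substituting the estimates changes the argument of $\varphi_\gamma$ by at most $C\eta$ in Frobenius norm. The first claim follows from Lemma \ref{lem:lip}, $0\le\varphi_\gamma\le1$ and $\gamma\ge1$.

For the second claim, $\|a_S\|_2\le\kappa$ by \eqref{eq:proj}, and $(\hat a_S-a_S)_S=-(\widehat\Sigma_{S,S})^{-1}((\widehat\Sigma-\Sigma)a_S)_S$ has norm at most $2\kappa^2\eta$. So each of the $|S|$ terms $a_S^\tp J_ka_S$ changes by at most $C\eta$.
\end{proof}

\end{document}
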